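# A Lee–Yang theorem for the molecule-like crossover from hadronic to partonic matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The molecule-like aggregation model of Xu, Yu and Liu describes the QCD crossover as the growth of color singlet clusters of nucleon cells, with at most three bonds per cell. Here the model is given an equilibrium ensemble obeying the exact SU(3) Gauss law, and is shown to have a Lee–Yang property. Its free energy is analytic at every temperature, for any number of flavors, any arrangement of the cells and bonds of any strength. No small parameter is needed. For a long bond range an infinite cluster is proved to form, and its onset temperature is found to leading order. The end point $T_{c'}\approx1.39\,T_c$ of the original model is a finite-size effect. For two flavors and nucleons mobile on a lattice, phase transitions are excluded throughout $\mu_B\ge m_N-T\ln20$.

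---

Strongly interacting matter is a hadron gas at low temperature and a plasma of quarks and gluons at high temperature. At zero baryon density, lattice simulations find no singularity between the two [1]. A microscopic picture of this crossover has to meet two demands at once. Color must spread over arbitrarily large distances without any colored object being isolated, and the free energy must stay analytic while this happens.

Xu, Yu and Liu [2] addressed the first demand by combining hadron percolation [3] with quark delocalization [4]. In their *molecule-like aggregation*, quarks tunnel between static nucleon cells. Each cell forms up to three bonds, and only a whole cluster is colorless. A two-dimensional simulation with 394 cells gave a spanning cluster at a temperature $T_c$ and a single cluster at $T_{c'}\approx1.39\,T_c$. The structure of the clusters was studied in [5].

The second demand was left open. The bonds of [2] are drawn by an algorithm, so there is no free energy, and the color states of a cluster are not counted. Counting them couples the bonds to each other, which could produce a true phase transition.

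Related approaches do not settle this. Satz [6] proposed that the crossover contains a Kertész line, across which clusters percolate without a thermodynamic singularity, as in the Ising model in a field. Quark delocalization has been treated as one-particle quantum percolation [7]. Flux-tube models [8,9] do have a Gauss law, but keep only the center $Z_3$ of the color group. They have a first order transition for heavy quarks, and Ref. [9] raises the persistence of percolation into the crossover region as a possibility.

The classical way to exclude transitions at all couplings is a theorem of Lee–Yang or Heilmann–Lieb type [10]. Such a theorem is known for $U(N)$ lattice gauge theory at infinite coupling [11], which has no baryons. For general bond models there are criteria that require a zero-free polynomial at each vertex [12], or log-concave vertex weights [13]. The SU(3) weights found below are not log-concave.

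In this letter we show that the numbers of SU(3) singlets of a three-bond cell nevertheless form a zero-free polynomial, for every number of flavors. This makes molecule-like aggregation a true crossover at every coupling. We then prove that the clusters percolate.

Let us first define the ensemble. The cells sit at arbitrary fixed points of $d$-dimensional space. A quark has three colors and $f=2N_f\ge2$ spin-flavor states. The physical states are specified as follows.

1) A *bond* $b=(x\to y)$ means that one quark has tunneled from cell $x$ to cell $y$, leaving a string of energy $E_b$. The string has the color states $\mathbf3\otimes\bar{\mathbf3}$, with the triplet end at $x$. Each ordered pair of distinct cells carries at most one bond.

2) A cell with $j$ outgoing and $k$ incoming bonds holds $3-j+k$ quarks in one orbital. Their state space is the antisymmetric power $\Lambda^{3-j+k}(\mathbb C^3\otimes\mathbb C^f)$. As in [2], we require $j+k\le3$.

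3) At every cell, the quarks and the string ends together form an SU(3) singlet. This is the Gauss law.

Summing the Gauss law over a finite cluster shows that its quarks and strings form a singlet, with exactly three quarks per cell on average. The quarks of a single cell can be colored, but *no isolated colored object occurs in any state*.

The Hamiltonian is the sum of the $E_b$ over the bonds present, since the quark masses add only a constant. With $\lambda_b=e^{-E_b/T}$, the partition function of $N$ cells is a sum over bond configurations $\omega$,

$$Z=\sum_\omega\ \prod_{b\in\omega}\lambda_b\ \prod_x a_{j_xk_x},\tag{1}$$

where $a_{jk}$ is the number of singlets in $\Lambda^{3-j+k}\otimes\mathbf3^{\otimes j}\otimes\bar{\mathbf3}^{\otimes k}$.

To count the singlets, recall that an antisymmetric power of $\mathbb C^3\otimes\mathbb C^f$ pairs each color Young diagram with the transposed diagram of $U(f)$. Write $[pq\ldots]$ for the dimension of the $U(f)$ representation with rows $p,q,\ldots$. The table lists the quark color representations that neutralize the string ends, and the resulting $a_{jk}$. Its last column follows from the hook formula and gives the ratios

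$$b_{jk}=a_{jk}\,a_{00}^{\,j+k-1}\big/\big(a_{10}^{\,j}\,a_{01}^{\,k}\big).$$

| $jk$ | quark color | $a_{jk}$ | $N_f=2$ | $b_{jk}$ |
|---|---|---|---|---|
| 00 | $\mathbf1$ | $[3]$ | 20 | $1$ |
| 10 | $\bar{\mathbf3}$ | $[2]$ | 10 | $1$ |
| 01 | $\mathbf3$ | $[31]$ | 45 | $1$ |
| 20 | $\mathbf3$ | $[1]$ | 4 | $\frac{2(f+2)}{3(f+1)}$ |
| 11 | $\mathbf1,\mathbf8$ | $[3]+[21]$ | 40 | $\frac{4f}{3(f-1)}$ |
| 02 | $\bar{\mathbf3},\mathbf6$ | $[32]+[311]$ | 96 | $\frac{4(11f-12)}{45(f-1)}$ |
| 30 | $\mathbf1$ | $1$ | 1 | $\frac{2(f+2)^2}{9f(f+1)}$ |
| 21 | $2\times\bar{\mathbf3},\mathbf6$ | $2[2]+[11]$ | 26 | $\frac{4(3f+1)(f+2)}{9(f^2-1)}$ |
| 12 | $2\times\mathbf3,\bar{\mathbf6},\mathbf{15}$ | $2[31]+[22]+[211]$ | 125 | $\frac{4(11f+6)}{27(f-1)}$ |
| 03 | $\mathbf1,2\times\mathbf8,\mathbf{10}$ | $[33]+2[321]+[3111]$ | 188 | $\frac{8(47f^2-109f+60)}{405(f-1)^2}$ |

Since $b_{11}>1$, incoming and outgoing bonds attract each other. We collect the ten numbers in the *cell polynomial*

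$$Q(z,w)=\sum_{j+k\le3}a_{jk}\frac{z^jw^k}{j!\,k!}.\tag{2}$$

**Lemma.** *For every $f\ge2$ there is a $\delta>0$ such that $Q(z,w)\neq0$ whenever $\mathrm{Re}\,z\ge-\delta$ and $\mathrm{Re}\,w\ge-\delta$.*

*Proof.* Consider any real cubic with homogeneous parts $Q_0,\ldots,Q_3$, and put $R=Q_1Q_2-Q_0Q_3$. Suppose that

(i) its ten coefficients, $R(1,0)$ and $R(0,1)$ are positive;

(ii) no real point $(s,t)\ne(0,0)$ has both $R=0$ and $Q_2\ge0$.

For real $s,t$ we have $Q(is,it)=Q_0-Q_2+i(Q_1-Q_3)$, with the right side evaluated at $(s,t)$. A zero would give $Q_2>0$ and $R=0$, which (ii) forbids.

By (i) and the Routh–Hurwitz criterion, $Q(0,w)$ and $Q(z,0)$ have all their zeros in the open left half-plane. Move $z$ along the imaginary axis. The three zeros in $w$ move continuously, because the coefficient of $w^3$ is constant, and they never touch the imaginary axis. Hence $Q\neq0$ for $\mathrm{Re}\,z=0$, $\mathrm{Re}\,w\ge0$.

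Now move $w$ over $\mathrm{Re}\,w\ge0$. By what was just shown, the three zeros in $z$ never touch the imaginary axis either. So $Q\neq0$ for $\mathrm{Re}\,z,\mathrm{Re}\,w\ge0$.

Conditions (i) and (ii) survive small real changes of the coefficients, since (ii) need only be checked on the unit circle. If they hold for $Q$, they therefore hold for $Q(z-\delta,w-\delta)$ with small $\delta$. It remains to verify them for (2).

Rescale $z$ and $w$ by positive factors so that the $b_{jk}$ replace the $a_{jk}$. Then $Q_2(t,1)$ and $R(t,1)$ are positive multiples of

$$q(t)=b_{20}t^2+2b_{11}t+b_{02},$$

$$r(t)=3(t+1)q(t)-(b_{30}t^3+3b_{21}t^2+3b_{12}t+b_{03})=\textstyle\sum_i r_it^i .$$

The table gives

$$r_3=\frac{4(f+2)(4f-1)}{9f(f+1)},\qquad r_2=6+\frac{2}{3(f+1)},$$

$$r_1=\frac{272}{45}+\frac{8}{45(f-1)},\qquad r_0=\frac1{405}\Big[812+\frac{12}{f-1}+\frac{16}{(f-1)^2}\Big].$$

For all $f\ge2$ these obey $1.7<r_3<2.1$, $\;6<r_1,r_2<6.3$ and $2<r_0<2.1$. This proves (i), and also (ii) for points whose second coordinate vanishes.

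The same bounds give $r,r',r''>0$ at $t=-\frac12$, and $r<0$, $r'>0$, $r''<0$ at $t=-3$. Hence all real zeros of $r$ lie in $(-3,-\frac12)$. Since $b_{20},b_{02}<1$ and $b_{11}>\frac43$, we have

$$q(-\tfrac12)<\tfrac14-\tfrac43+1<0,\qquad q(-3)=b_{02}-2+\frac6{f+1}-\frac8{f-1}<0 .$$

By convexity $q<0$ on this whole interval, which proves (ii). ∎

The three-bond rule alone would not give this result. Strings without quarks have $Q=1+zw+(z^3+w^3)/6$, which vanishes at $w=0$, $z=6^{1/3}e^{i\pi/3}$. The quark states are what remove the zeros.

We now pass from one cell to many. Below, $b\ni x$ runs over the possible bonds that start or end at $x$.

**Theorem 1.** *(a) For any finite set of cells and any complex weights, $Z\ne0$ provided that*

$$\sum_{b\ni x}\big|\mathrm{Im}\sqrt{\lambda_b}\,\big|<\delta/3\qquad\text{for every }x.\tag{3}$$

*(b) Suppose $\sup_x\sum_{b\ni x}e^{-E_b/T}<\infty$ for all $T>0$. Then every thermodynamic limit of $N^{-1}\ln Z$ is analytic on $0<T<\infty$.*

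*(c) Suppose the bonds have a maximum length $S$, bounded weights, and a bounded number of candidates per cell. Then the infinite system has exactly one Gibbs state, and its correlations decay exponentially.*

Condition (3) contains all positive weights, however large. The hypothesis of (b) holds for hard-core cells with any bond energy that is bounded below and either has a cutoff or grows at least linearly with distance.

*Proof.* (a) We use a quantitative form of the Lieb–Sokal lemma, which plays the role of the contraction step in [12]. Expanding the product of operators shows that

$$Z=\prod_{b=(x\to y)}\big(1+\lambda_b\,\partial_{z_x}\partial_{w_y}\big)\prod_xQ(z_x,w_x)\Big|_{z=w=0}.\tag{4}$$

Let $F(u,v)$ have degree at most 3 in each variable and no zeros for $\mathrm{Re}\,u>-\alpha$, $\mathrm{Re}\,v>-\alpha'$. Take $\eta>3|\mathrm{Im}\sqrt\lambda|$. We claim that $(1+\lambda\partial_u\partial_v)F$ has no zeros for $\mathrm{Re}\,u>\eta-\alpha$, $\mathrm{Re}\,v>\eta-\alpha'$.

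At such a point, $\varphi=\partial_uF/F$ is a sum of at most three terms $1/(u-u_i)$ with $\mathrm{Re}(u-u_i)>\eta$. It therefore lies in the disc with diameter $[0,3/\eta]$. Equivalently, $\varphi=0$ or $\mathrm{Re}(1/\varphi)\ge\eta/3$.

As a function of $v$, $\varphi$ is holomorphic on $\mathrm{Re}\,v>-\alpha'$ and has nonnegative real part. By the open mapping theorem it vanishes either identically or nowhere. In the first case $\partial_u\partial_vF=0$ and the claim holds. In the second case $\psi=\partial_v\partial_uF/\partial_uF$ lies in the same disc, and

$$(1+\lambda\partial_u\partial_v)F=F\,(1+\lambda\varphi\psi).$$

A zero would require $-\lambda=\varphi^{-1}\psi^{-1}$. For $p,p'$ in the right half-plane, $\mathrm{Re}\sqrt{pp'}\ge(\mathrm{Re}\,p\;\mathrm{Re}\,p')^{1/2}$, because $\cos^2\frac{\theta+\theta'}2\ge\cos\theta\cos\theta'$. So a zero would give $|\mathrm{Im}\sqrt\lambda|=\mathrm{Re}\sqrt{-\lambda}\ge\eta/3$, contrary to the choice of $\eta$. This proves the claim.

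By (3) we can choose $\eta_b>3|\mathrm{Im}\sqrt{\lambda_b}|$ with $\sum_{b\ni x}\eta_b<\delta$. Start from the half-planes of the Lemma and apply the operators in (4) one at a time. Each moves the edges of two half-planes to the right by $\eta_b$. The origin remains inside all of them, so $Z\ne0$.

(b) For complex $\beta=1/T$,

$$|\mathrm{Im}\,e^{-\beta E/2}|\le\tfrac12|\mathrm{Im}\,\beta|\,|E|\,e^{-E\,\mathrm{Re}\,\beta/2}.$$

Hence (3) holds in a disc around any $\beta_0>0$, and the disc does not depend on $N$. In it, $N^{-1}\ln Z$ is holomorphic. Its real part is bounded above, since $|Z|\le(\max a_{jk})^N\prod_b(1+|\lambda_b|)$, and its value at $\beta_0$ is nonnegative. These functions form a normal family, so their limits are analytic.

(c) We follow the known route from zeros to decay of correlations [14]. Freezing a bond as absent sets $\lambda_b=0$. Freezing it as present replaces $Q$ at its two ends by derivatives of $Q$. By the open mapping argument above, these derivatives are also zero-free in the open half-planes. So (a) holds under any admissible boundary condition.

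Multiply all weights by a complex number $s$. Choose a convex neighborhood $\Omega$ of $[0,1]$ on which the sums in (3) stay below $\delta/6$. Now $Z$ is affine in the weight of any one bond $b$, and stays nonzero when that weight changes by less than $(\delta/6)^2$. The bond probability $p_b(s)=\lambda_b\,\partial\ln Z/\partial\lambda_b$ is therefore uniformly bounded on $\Omega$.

Because $Z$ factorizes over disconnected sets of bonds, the first $\ell$ Taylor coefficients of $p_b$ at $s=0$ depend only on what lies within distance $(\ell+1)S$ of $b$. Take two boundary conditions that agree in this region. Schwarz's lemma on $\Omega$ shows that their values of $p_b(1)$ differ by at most $C\theta^\ell$, with $\theta<1$. Conditioning on one bond after another extends this bound to every local event, which gives (c). ∎

Since $\delta$ does not depend on the positions, averaging over random hard-core positions cannot create a singularity. For bounded range, the proof of (b) also covers energies that depend analytically on $T$, for instance through a screening parameter as in [2]. An antinucleon cell has the polynomial $Q(w,z)$, so mixtures with zero net baryon number are covered too.

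An analytic free energy would be of little interest if the clusters stayed finite. To show that they grow, we treat all candidate bonds equally, as in [2]. Thus $\lambda_b=\lambda$ for cells at distance at most $S$, and $\lambda_b=0$ otherwise.

Let $d\ge2$ and divide space into cubic *boxes* of side $S/(2\sqrt d)$. Any two cells in one box, or in two boxes sharing a face, are then within range. We assume that every box contains between $n$ and $2n$ cells.

Call a cell *open* if it has fewer than three bonds. Adding a bond between open cells multiplies the weight in (1) by $\lambda$ times two ratios of the $a_{jk}$. This factor lies between $c\lambda$ and $A\lambda$ for positive constants $c,A$. For $N_f=2$ the table gives $A=\frac{125}{96}\cdot\frac{26}{4}<8.5$.

**Theorem 2.** *(a) If $A\sup_x\sum_{b\ni x}\lambda_b<1$, all clusters are finite with probability one.*

*(b) There is a constant $M$, depending only on $d$ and $N_f$, such that an infinite cluster exists with probability one whenever $n\ge M$ and $n\lambda\ge M$.*

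*Proof.* (a) Deleting its bonds one at a time shows that a given path is present with probability at most $\prod A\lambda_b$. The sum over self-avoiding paths from $x$ then decays geometrically with their length.

(b) A saturated cell blocks new bonds, so we cannot simply compare with independent percolation. We use instead the switching and random matching methods of random graph theory [15]. Constants $c,C$ depend only on $d$ and $N_f$. Constants $C_L$ may also depend on a large integer $L$. We put $\gamma=L^{-2}$, and choose first $L$ and then $M$.

A *block* $D$ consists of two boxes $B,B'$ sharing a face. Its *window* is the union of the boxes within distance $LS$ of $D$. Freeze arbitrarily all bonds that do not have both ends in the window. In steps 1)–5), probabilities are conditional on these bonds, and clusters and cycles are formed from the remaining *window bonds*.

Call $D$ *good* if one cluster contains more than half of the bonds inside $B$ and more than half of those inside $B'$.

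1) *Few cells are open.* Let a box of the window have $U$ open cells. At least $U(U-2)$ bonds can be inserted between them. Each resulting configuration arises in at most $3n$ ways, since that bounds the number of bonds inside the box. Hence $c\lambda\langle U(U-2)\rangle\le3n$, and

$$\langle U\rangle\le2+C\sqrt{n/\lambda}\le Cn/\sqrt M.\tag{5}$$

2) *Many bonds lie inside $B$.* Take two window bonds, of any orientation, joining $x$ to $y$ and $x'$ to $y'$. Suppose $x,x'$ share a box and $y,y'$ share a box. A *switch* replaces them by $x\to x'$ and $y\to y'$.

We allow the switch if the four cells are distinct and neither new pair is already bonded. For a given first bond, this excludes at most $C$ second bonds. A switch preserves the number of bonds at every cell and multiplies the weight by at least $c$.

Let $I$ be the number of bonds inside $B$. If $B$ has at most $n/2$ open cells and $I<\gamma n\le n/4$, then at least $n$ bonds leave $B$. They reach at most $C$ boxes, so at least $cn^2$ switches raise $I$ by one.

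Each resulting configuration arises in at most $C(\gamma n+1)n$ ways, as one sees by choosing the two new bonds and the old orientations. Comparing the two counts and using (5), we get

$$P(I<\gamma n)\le C\gamma+C/\sqrt M,\tag{6}$$

and likewise for $B'$.

3) *Short cycles are rare.* Let $Y$ be the number of bonds lying on a cycle of length at most $2L$. Two opposite bonds count as a cycle of length 2. Sort these $Y$ bonds by the pair of boxes they join, which gives at most $C_L$ classes.

For each such bond $xy$, fix a short cycle through it. Switch $xy$ with another bond of its class that is not on this cycle. By the Cauchy–Schwarz inequality there are at least $Y^2/C_L-C_LY$ such switches.

After the switch, $x$ and $y$ are still joined by a path shorter than $2L$. Given the result, there are at most $C_Ln$ choices of $x$, and then at most $C_L$ choices of $y,x',y'$ and the orientations. Thus $\langle Y^2\rangle\le C_L(n+\langle Y\rangle)$, and

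$$\langle Y\rangle\le C_L\sqrt n.\tag{7}$$

4) *Few pieces are weakly attached.* Remove the $h$ bonds inside $D$, leaving a *stub* at each of their ends. The window falls into connected *pieces*. Let $X$ be the number of pieces having exactly one or two stubs.

Suppose such a piece contains no cell that was open and no short cycle. Explore it from a cell carrying a stub. Up to depth $L$ we find a tree that stays inside the window and in which every cell branches, except where one of the at most two bonds was removed. At depth $L$ the tree has at least $3\cdot2^{L-1}-2\cdot2^{L-1}=2^{L-1}$ cells.

The window has at most $CL^dn$ cells, so there are at most $CL^d2^{-L}n$ pieces of this kind. The remaining pieces counted by $X$ are controlled by (5) and (7). Markov's inequality gives

$$P(X>\gamma n/6)\le CL^{d+2}2^{-L}+C_L/\sqrt M.\tag{8}$$

5) *The removed bonds join the pieces.* Condition further on all bonds not inside $D$ and on all the numbers $j_x,k_x$. This fixes the pieces, the stubs, $h$ and $X$. Assume $h\ge2\gamma n$ and $X\le\gamma n/6$, and note that $h\le6n$.

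All arrangements of the $h$ bonds now have the same weight. They are distributed as a uniform matching of outgoing to incoming stubs, conditioned to have no self-bond and no repeated bond.

In an unconditioned matching, the mean number of offending pairs is at most $C$. For large $h$, each can be removed by exchanging partners with a suitable other pair. So half of all matchings are within $C$ exchanges of an admissible one, and the conditioning increases probabilities by a factor of at most $h^C$.

Suppose that every cluster misses at least $\gamma n/2$ of the $h$ bonds. Then some union of clusters contains $m$ of them, with $\gamma n/2\le m\le h/2$. Indeed, if some cluster contains at least $\gamma n/2$, take it or its complement. Otherwise add clusters until this number is reached.

This union gives a set of pieces whose $2m$ stubs are matched among themselves. Put $\phi=m/h$ and $H=-\phi\ln\phi-(1-\phi)\ln(1-\phi)$. For a given set of pieces, the unconditioned probability of this event is at most

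$$\binom hm^{-1}\le(h+1)e^{-hH}.$$

To count the sets, let $s_i\ge1$ be the stub numbers of the pieces that have stubs. For $0<\xi\le1$ and $s\ge3$ we have $1+\xi^s\le(1+\xi^3)^{s/3}$. With $\xi^3=\phi/(1-\phi)$, the number of sets with $2m$ stubs is therefore at most

$$\xi^{-2m}\prod_i(1+\xi^{s_i})\le2^X\xi^{-2m}(1+\xi^3)^{2h/3}=2^Xe^{2hH/3}.$$

By concavity, $hH\ge2m\ln2$. Summing over $m$, we find that the supposition has probability at most

$$h^C\,2^{X-\gamma n/3}\le(6n)^C\,2^{-\gamma n/6}.\tag{9}$$

If the supposition is false, and $B$ and $B'$ each contain at least $\gamma n$ bonds, then $D$ is good. By (6), (8) and (9), once $L$ and then $M$ are large enough, a block fails to be good with probability at most $CL^{-2}$. This bound holds for all values of the frozen bonds.

6) *Good blocks percolate.* If two good blocks share a box, their majority clusters share a bond in that box. In a coordinate plane, form a square lattice with a spacing of $L$ boxes. Each edge of this lattice is a row of $L$ overlapping blocks, and we say that it fails if one of them is not good.

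The windows of an edge meet those of at most $C$ other edges. Any $k$ edges thus include $k/C$ edges with disjoint windows. By the conditional bound of step 5), the $k$ edges all fail with probability at most $(C/L)^{k/C}$.

For large $L$, Peierls' argument shows that only finitely many contours of failed edges surround the origin, with probability one. Hence there is an infinite chain of good blocks, and with it an infinite cluster. ∎

For $N_f=2$, part (a) says that the clusters are finite if no cell has more than $1/(17\lambda)$ candidates. More generally, take $\lambda=e^{-E/T}$ with $E>0$, and $n>M$. There is no infinite cluster for $T<E/\ln(Cn)$, and there is one for all $T\ge E/\ln(n/M)$. The onset temperature is therefore

$$T_c=\frac{E}{\ln n+O(1)}.\tag{10}$$

If the range grows with temperature, as in [2], the same two conditions on $n\lambda$ bracket the onset. In the setting of (10), Theorem 1 shows that *the cluster size becomes infinite while the free energy stays analytic and the correlation length stays finite*.

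The other characteristic temperature of [2] is the point $T_{c'}$ at which all cells belong to one cluster. It has no counterpart in the infinite system. Fix all bonds that do not touch a cell $x$. Adding a set of bonds at $x$ multiplies the weight by at most $\prod A\lambda_b$, so

$$P(x\text{ has no bond})\ge\prod_{b\ni x}(1+A\lambda_b)^{-1}\ge\exp\Big(-A\sum_{b\ni x}\lambda_b\Big).\tag{11}$$

Unbonded nucleons thus keep a positive density at every temperature.

The algorithm of [2] behaves in the same way, since it cannot bond a cell that has no neighbor within the maximum bond length $S_0$. Neglect the small hard core, and let the $N$ cells be uniformly distributed in a plane region with density $\rho$. Such isolated cells then remain until $\pi\rho S_0^2$ reaches about $\ln N$ [16]. As $N$ grows, $T_{c'}$ is pushed up to the temperature at which $S_0$ diverges. The ratio 1.39 is thus specific to the simulated system of 394 cells.

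The Lee–Yang property also survives when the nucleons are mobile. Let the points $x$ be lattice sites, each either empty or occupied by a cell with fugacity $\zeta=e^{(\mu_B-m_N)/T}$. Here $m_N$ is the mass of an unbonded cell, and empty sites carry no bonds. The grand partition function is $\zeta^NZ$, with $Q$ replaced by $Q+1/\zeta$.

**Corollary.** *For $N_f=2$ and any bond energies as in Theorem 1(b), the pressure of this lattice gas is analytic in $T$ and $\mu_B$ throughout the region*

$$\mu_B\ge m_N-T\ln20.\tag{12}$$

*Proof.* In this region $20\le Q_0\le40$. In the unscaled variables, $Q_2(t,1)=2t^2+40t+48$, which is negative on $[-18,-2]$. At $Q_0=40$,

$$\tfrac3{10}R(t,1)=4t^3-9t^2-66t+272=(t-\tfrac{13}4)^2(4t+17)+\tfrac94t+\tfrac{1479}{16}.$$

This is positive for $t\ge-\frac{17}4$ and negative for $t\le-5$. So (i) and (ii) hold at $Q_0=40$, and $R$ has the same sign as at $Q_0=20$ wherever $Q_2\ge0$. Since $R$ is affine in $Q_0$, both conditions hold for all intermediate values.

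Fix such a value, and let $\delta$ be the corresponding constant of the Lemma. Factorizing the cubic in $z$ gives $|Q+1/\zeta|\ge(\delta/2)^3/6$ for $\mathrm{Re}\,z,\mathrm{Re}\,w\ge-\delta/2$. Small complex changes of $\zeta$ therefore create no zeros there, and the proof of Theorem 1(a,b) applies with $\delta/2$. ∎

Any first order line or critical point of this lattice gas must therefore lie below the line (12), however strong the bonds are.

In this letter molecule-like aggregation has been established as a crossover mechanism in an equilibrium model with exact color. The results go beyond [2] in three respects.

1) Confinement follows from the SU(3) Gauss law, and the absence of a phase transition is proved. The proof covers all flavor numbers, cell arrangements and bond strengths, because it rests only on the singlet counting in one cell.

2) An infinite cluster is proved to form in the thermodynamic limit, in two and more dimensions. Its onset is given by (10), while the end point $T_{c'}$ disappears.

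3) For mobile nucleons, an explicit region of the $(T,\mu_B)$ plane is free of phase transitions.

These are theorems about the cell model, not about QCD itself. The model keeps the three-bond rule of [2], represents tunneling by thermally weighted bonds, and has no chiral dynamics. We have not computed $M$, shown that percolation is monotonic inside the window left by (10), or treated the later passage to a weakly coupled plasma. A natural next question is whether the zero-free region survives when the quarks hop coherently along the bonds.

---

[1] Y. Aoki, G. Endrődi, Z. Fodor, S. D. Katz and K. K. Szabó, Nature **443**, 675 (2006).

[2] Xu Mingmei, Yu Meiling and Liu Lianshou, Phys. Rev. Lett. **100**, 092301 (2008), arXiv:0712.1641.

[3] G. Baym, Physica A **96**, 131 (1979); T. Celik, F. Karsch and H. Satz, Phys. Lett. B **97**, 128 (1980).

[4] F. Wang, G. H. Wu, L. J. Teng and T. Goldman, Phys. Rev. Lett. **69**, 2901 (1992).

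[5] Yu Meiling, Xu Mingmei, Liu Zhengyou and Liu Lianshou, arXiv:0805.1588.

[6] H. Satz, arXiv:hep-ph/9805418; J. Kertész, Physica A **161**, 58 (1989).

[7] K. Fukushima, T. Kojo and W. Weise, arXiv:2008.08436.

[8] A. Patel, Nucl. Phys. B **243**, 411 (1984).

[9] M. Ghanbarpour and L. von Smekal, arXiv:2206.11697.

[10] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952); O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).

[11] M. Salmhofer and E. Seiler, Commun. Math. Phys. **139**, 395 (1991).

[12] D. Ruelle, Phys. Rev. Lett. **26**, 303 (1971); E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981); D. G. Wagner, arXiv:math/0412059; H. Guo, C. Liao, P. Lu and C. Zhang, arXiv:1807.09129.

[13] S. Shao and K. Shi, arXiv:2610.12456.

[14] O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974); G. Regts, arXiv:2111.04809.

[15] B. Bollobás, Eur. J. Combin. **1**, 311 (1980); B. D. McKay and N. C. Wormald, J. Algorithms **11**, 52 (1990). For the block construction with independent long-range bonds, see B. Bollobás, S. Janson and O. Riordan, arXiv:math/0508430.

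[16] M. D. Penrose, Ann. Appl. Probab. **7**, 340 (1997).
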